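\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\coh}[1]{\tilde H^{#1}(X;\mathbb R)}
\newcommand{\wh}{\widehat}
\newcommand{\mat}{\mathsf M}

\begin{document}
\title{Spectral gaps and eigenvalue sums of simplicial complexes\\ without large missing faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a simplicial complex with $n$ vertices whose missing faces have dimension at most $d$, and let $\mu_{j,1}\le\mu_{j,2}\le\cdots$ be the eigenvalues of its $j$-Laplacian. Lew bounded $\mu_{k,1}$ from below using $k+1$ copies of $\mu_{k-1,1}$, or $\binom{k+1}{d}$ copies of $\mu_{d-1,1}$. We replace these copies by successive eigenvalues. We prove that $(k-d+1)\mu_{k,1}\ge \mu_{k-1,1}+\dots+\mu_{k-1,k+1}-dn$, and that in the second bound all but $O(k^{d-1/5})$ of the copies can be replaced. For $d\ge2$ we show that $\Omega(k^{d-1})$ copies must remain. The main tool is an asymptotic Pauli principle for $d$-particle density matrices. We also show that the constant in Lew's vanishing theorem is optimal for all $d$ and $k$, and we find the optimal homological connectivity bound for general position complexes of matroids.
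\end{abstract}

\section{Introduction}

Throughout, $X$ is a simplicial complex on a set $V$ of $n$ vertices. The minimal subsets of $V$ that do not lie in $X$ are its \emph{missing faces}, and $h(X)$ denotes their largest dimension. Thus $X$ is a flag complex when $h(X)\le 1$.

Let $\mu_{k,1}(X)\le\mu_{k,2}(X)\le\cdots$ be the eigenvalues of the reduced $k$-Laplacian $L_k$, listed with multiplicity. They lie in $[0,n]$, and we put $\mu_{k,i}(X)=n$ if $i$ exceeds the number of $k$-faces. The \emph{spectral gap} $\mu_k(X)=\mu_{k,1}(X)$ is positive exactly when $\coh{k}=0$ \cite{Eck}. For $k\ge d\ge1$ we abbreviate
\[
M=\binom{k+1}{d}.
\]
Aharoni, Berger and Meshulam \cite{ABM} found a global form of Garland's method \cite{Gar} for flag complexes. Lew extended it as follows.

\begin{theorem}[Lew \cite{Lew20}]\label{thm:lew}
If $h(X)=d$ and $k\ge d$, then
\begin{equation}\label{eq:lew1}
(k-d+1)\mu_k(X)\ge (k+1)\mu_{k-1}(X)-dn .
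\end{equation}
Consequently,
\begin{equation}\label{eq:lew2}
\mu_k(X)\ge M\mu_{d-1}(X)-(M-1)n,
\end{equation}
and if $\mu_{d-1}(X)>(1-1/M)n$ then $\coh{j}=0$ for $d-1\le j\le k$.
\end{theorem}

Two refinements are known. Let $\beta_k=\beta_k(X)$ be the least non-negative integer such that every $(k+2)$-subset of $V$ outside $X$ contains at most $\beta_k+1$ of the $k$-faces of $X$. Bartmann and Keller \cite{BK} showed that $\beta_k\le h(X)$, and that \eqref{eq:lew1} holds for every complex with $\beta_k$ in place of $d$. Their bound still uses only the smallest eigenvalue of $L_{k-1}$. For flag complexes, Lew \cite{Lew24} bounded the spectrum of $L_k$ by that of an additive compound of $L_0$, obtaining in particular
\begin{equation}\label{eq:flag}
\mu_k(X)\ge \mu_{0,1}(X)+\dots+\mu_{0,k+1}(X)-kn .
\end{equation}
Zhan, Huang and Zhou \cite{ZHZ} extended this to all complexes, again in terms of $L_0$, with an error term measuring how far $X$ is from being flag. When the $1$-skeleton is complete we have $L_0=nI$, and only that error term carries information.

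Our first result strengthens \eqref{eq:lew1} and the inequality of Bartmann and Keller.

\begin{theorem}\label{thm:step}
For every complex $X$, every $k\ge1$ and every $b\ge\beta_k(X)$,
\begin{equation}\label{eq:step}
(k-b+1)\mu_k(X)\ge \sum_{i=1}^{k+1}\mu_{k-1,i}(X)-bn .
\end{equation}
In particular this holds with $b=d$ if $h(X)\le d$.
\end{theorem}

The improvement is strict unless the $k+1$ smallest eigenvalues of $L_{k-1}$ coincide. Our main result is the corresponding strengthening of \eqref{eq:lew2}. It extends \eqref{eq:flag} to all $d$, and it does not follow by iterating Theorem \ref{thm:step}.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a constant $C_d$ with the following property. Let $h(X)\le d\le k$, and let $m$ be an integer with $0\le m\le M-C_dk^{d-1/5}$. Then
\begin{equation}\label{eq:main}
\mu_k(X)\ge (M-m)\mu_{d-1}(X)+\sum_{i=1}^{m}\mu_{d-1,i}(X)-(M-1)n .
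\end{equation}
If the right-hand side is positive, then $\coh{j}=0$ for $d-1\le j\le k$.
\end{theorem}

Inequality \eqref{eq:lew2} is the case $m=0$, whereas here we may take $m=(1-o(1))M$ as $k\to\infty$, uniformly in $n$. For example, fix $d$, $K$ and $\varepsilon>0$, and let $k$ be large. Theorem \ref{thm:lew} needs every number $n-\mu_{d-1,i}(X)$ to be less than $n/M$. By Theorem \ref{thm:main} it is enough that they are at most $Kn/M$ and that the \emph{average} of the first $M$ is at most $(1-\varepsilon)n/M$.

One might expect \eqref{eq:main} to hold with $m=M$. It does for $d=1$ by \eqref{eq:flag}, and for $k=d$ by Theorem \ref{thm:step}. It fails in every other case.

\begin{theorem}\label{thm:loss}
Let $d\ge2$ and $k+1=2s+z$, with integers $s\ge2$ and $z\ge d-2$. If $0\le M-m<(s-1)\binom{z}{d-2}$, then \eqref{eq:main} fails for some complex with $h(X)=d$.
\end{theorem}

Taking $s$ close to $k/4$, we see that for $d\ge2$ the least admissible value of $M-m$ lies between $\Omega(k^{d-1})$ and $O(k^{d-1/5})$. We do not determine its exact order.

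Complexes attaining the vanishing threshold of Theorem \ref{thm:lew} appear in \cite{ABM} for $d=1$, and in \cite{Lew20} for $d=2$ and $k=2,4$. The following shows that the constant $1-1/M$ can never be lowered.

\begin{proposition}\label{prop:sharp}
Let $k\ge d\ge1$ and $t\ge d$. There is a complex $X$ on $n=k+1+Mt$ vertices with $h(X)=d$, $\coh{k}\ne0$ and $\mu_{d-1}(X)=n-t-d$. For this complex, \eqref{eq:step} with $b=d$ and \eqref{eq:main} are tight up to additive terms independent of $t$.
\end{proposition}

We end with an application. Let $\mat$ be a matroid of rank $d+1\ge2$ on $V$. A set is in \emph{general position} if all its subsets of size at most $d+1$ are independent. These sets form a complex $\tilde\mat$. Let $\varphi(U)$ be the largest size of such a set inside $U\subset V$. Write $\eta(X)\ge\ell$ if $\coh{j}=0$ for all $j\le\ell-2$.

\begin{theorem}\label{thm:gp}
Let $\ell\ge1$. If $\varphi(U)>\max\{\ell-1,\,d\binom{\ell-1}{d}\}$, then the induced subcomplex $\tilde\mat[U]$ satisfies $\eta(\tilde\mat[U])\ge\ell$. For all $d\ge1$ and $\ell\ge d+2$ this bound is best possible.
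\end{theorem}

\begin{corollary}\label{cor:hall}
Let $V_1,\dots,V_p$ partition $V$. Suppose that
\[
\varphi\Big(\bigcup_{i\in I}V_i\Big)>\max\Big\{|I|-1,\ d\binom{|I|-1}{d}\Big\}
\]
for all $\emptyset\ne I\subset\{1,\dots,p\}$. Then some set in general position has exactly one element in each $V_i$.
\end{corollary}

For $|I|\ge d+2$, Holmsen, Mart\'inez-Sandoval and Montejano \cite{HMM} required the bound $d\binom{2|I|-2}{d}$, and Lew \cite{Lew20} required $d\sum_{r=1}^d r\binom{|I|-1}{r}$. Corollary \ref{cor:hall} gains a factor of at least $d$ over the latter.

Section \ref{sec:prel} sets up Laplacians and compound operators in the exterior algebra. Section \ref{sec:gaps} derives Theorems \ref{thm:step} and \ref{thm:main} from two propositions. The second of these, a bound on the eigenvalues of compound operators, is proved in Section \ref{sec:pauli}. Section \ref{sec:ex} contains the constructions for Proposition \ref{prop:sharp} and Theorem \ref{thm:loss}, and Section \ref{sec:gp} treats matroids.

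\section{Preliminaries}\label{sec:prel}

We use complex scalars, which does not change any eigenvalue. Inner products are linear in the second argument. We write $\|A\|$ for the operator norm and $\|A\|_2$ for the Hilbert--Schmidt norm. For $A\ge0$ we list the eigenvalues as $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$, continued by zeros.

\subsection{The exterior algebra}

Order $V$ linearly. Let $\Lambda^p$ be the $p$-th exterior power of $\mathbb C^V$, with its orthonormal basis $e_\sigma$, $\sigma\in\binom Vp$. The coefficient of $e_\sigma$ in $\psi$ is denoted by $\psi(\sigma)$. Let $c_\sigma^*\psi=e_\sigma\wedge\psi$, and let $c_\sigma$ be the adjoint operator. For vertices $u,v$,
\[
c_uc_v+c_vc_u=0,\qquad c_uc_v^*+c_v^*c_u=\begin{cases}I&u=v,\\0&u\ne v.\end{cases}
\]
On $\Lambda^N$ we have $\sum_{|\sigma|=p}c_\sigma^*c_\sigma=\binom Np I$. By duality, for any vectors $\psi_\sigma\in\Lambda^{N-p}$,
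\begin{equation}\label{eq:row}
\Big\|\sum_{|\sigma|=p}c_\sigma^*\psi_\sigma\Big\|^2\le\binom Np\sum_{|\sigma|=p}\|\psi_\sigma\|^2 .
\end{equation}

\begin{lemma}[Pauli principle]\label{lem:pauli}
For $x\in\mathbb C^V$, the operator $a=\sum_vx(v)c_v$ has norm at most $\|x\|$. For a unit vector $\phi\in\Lambda^N$, the Gram matrix $\rho_{uv}=\ip{c_u\phi}{c_v\phi}$ satisfies $0\le\rho\le I$ and $\tr\rho=N$.
\end{lemma}
\begin{proof}
We have $a^*a+aa^*=\|x\|^2I$ and $\ip{x}{\rho x}=\|a\phi\|^2$. Also $\tr\rho=\sum_v\|c_v\phi\|^2=N$.
\end{proof}

\subsection{Higher Laplacians}

Identify the cochain space $C^k(X)$ with the span in $\Lambda^{k+1}$ of the $e_\sigma$ with $\sigma\in X$. Let $P$ be the orthogonal projection onto $\bigoplus_kC^k(X)$, and let $Q=I-P$. Since $X$ is closed under taking subsets, $Qc_vP=0$.

Put $\delta=\sum_vc_v^*$. The coboundary of $X$ is $P\delta$ and its adjoint is $\delta^*$. As $\delta\delta^*+\delta^*\delta=nI$, every $\phi\in C^k(X)$ satisfies
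\[
\ip{\phi}{L_k\phi}=\|P\delta\phi\|^2+\|\delta^*\phi\|^2=n\|\phi\|^2-\|Q\delta\phi\|^2 .
\]
So the operator $D_k=P\delta^*Q\delta P\ge0$ on $\Lambda^{k+1}$ has eigenvalues
\begin{equation}\label{eq:D}
\lambda_i(D_k)=n-\mu_{k,i}(X).
\end{equation}

\subsection{Compound operators}

For a linear map $K:\Lambda^q\to\Lambda^p$ with entries $K_{\sigma\tau}=\ip{e_\sigma}{Ke_\tau}$, define
\[
\wh K=\sum_{|\sigma|=p,\ |\tau|=q}K_{\sigma\tau}\,c_\sigma^*c_\tau .
\]
We call $p+q$ the \emph{degree} of $K$. For $p=q=1$, the restriction of $\wh K$ to $\Lambda^N$ is the $N$-th additive compound of $K$. The adjoint of $\wh K$ is $\wh{K^*}$. The anticommutation relations give
\begin{equation}\label{eq:der}
c_v\wh K-(-1)^{p+q}\wh Kc_v=\wh{c_vK},\qquad
\wh Kc_v^*-(-1)^{p+q}c_v^*\wh K=\wh{Kc_v^*},
\end{equation}
and the identity $\sum_vc_v^*c_v=pI$ on $\Lambda^p$ gives
\begin{equation}\label{eq:euler}
\sum_vc_v^*\,\wh{c_vK}=p\wh K,\qquad
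\sum_v\|c_vK\|_2^2=p\|K\|_2^2,\qquad
\sum_v\|Kc_v^*\|_2^2=q\|K\|_2^2 .
\end{equation}

Let $\phi\in\Lambda^N$. Its \emph{$p$-particle density matrix} is the positive semidefinite operator $\gamma_p(\phi)=\sum_{|\theta|=N-p}(c_\theta\phi)(c_\theta\phi)^*$ on $\Lambda^p$. For $|\sigma|=p$ and $|\theta|=N-p$ we have $(c_\sigma\phi)(\theta)=(-1)^{p(N-p)}(c_\theta\phi)(\sigma)$. Hence, for every operator $A$ on $\Lambda^p$,
\begin{equation}\label{eq:form}
\ip{\phi}{\wh A\phi}=\sum_{|\theta|=N-p}\ip{c_\theta\phi}{Ac_\theta\phi}=\tr\big(A\gamma_p(\phi)\big).
\end{equation}
In particular, $0\le A\le I$ implies $0\le\wh A\le\binom NpI$ on $\Lambda^N$.

\section{Spectral gaps}\label{sec:gaps}

Theorems \ref{thm:step} and \ref{thm:main} rest on two propositions. The first is the localization inequality of Bartmann and Keller \cite[Section 4]{BK}, which builds on \cite{ABM,Lew20}. The second is new.

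\begin{proposition}\label{prop:local}
For $k\ge1$ and $\phi\in C^k(X)$,
\[
(k+1-\beta_k)\ip{\phi}{D_k\phi}\le\sum_{u\in V}\ip{c_u\phi}{D_{k-1}c_u\phi}.
\]
Moreover, $\beta_k\le d$ if $h(X)\le d$.
\end{proposition}

\begin{proposition}\label{prop:pauli}
For every $d\ge1$ there is a constant $C_d'$, independent of $V$, with the following property. If $A$ is an operator on $\Lambda^d$ with $0\le A\le I$, and $N\ge d$, then
\[
\wh A\le\big(\tr A+C_d'N^{d-1/5}\big)I\qquad\text{on }\Lambda^N .
\]
\end{proposition}

We deduce the theorems first.

\begin{proof}[Proof of Theorem \ref{thm:step}]
If $X$ has no $k$-faces, the claim follows from $\mu_{k-1,i}\le n$. Otherwise let $\phi\in C^k(X)$ be a unit eigenvector of $L_k$ for $\mu_k(X)$. The operator $\gamma=\sum_u(c_u\phi)(c_u\phi)^*$ has the same non-zero eigenvalues as the Gram matrix of the vectors $c_u\phi$. So $0\le\gamma\le I$ and $\tr\gamma=k+1$, by Lemma \ref{lem:pauli}. Proposition \ref{prop:local} and Ky Fan's maximum principle give
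\[
(k+1-b)(n-\mu_k(X))\le\tr(D_{k-1}\gamma)\le\sum_{i=1}^{k+1}\lambda_i(D_{k-1}).
\]
Now apply \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d-1\le j\le k$ and $\phi\in C^j(X)$. Apply Proposition \ref{prop:local} in the dimensions $j,j-1,\dots,d$, using $\beta_i\le d$. The factors on the left multiply to $(j+1-d)!$. On the right, each $c_\theta\phi$ with $|\theta|=j+1-d$ occurs $(j+1-d)!$ times, up to sign. By \eqref{eq:form},
\begin{equation}\label{eq:compare}
\ip{\phi}{D_j\phi}\le\ip{\phi}{\wh{D_{d-1}}\phi}.
\end{equation}

Write $\lambda_i=\lambda_i(D_{d-1})$ and $D_{d-1}=\sum_i(\lambda_i-\lambda_{i+1})\Pi_i$, where $\Pi_i$ is the orthogonal projection onto the first $i$ vectors of an eigenbasis. Take $C_d=2^dC_d'$, so that $M-m\ge C_d'(j+1)^{d-1/5}$. On $\Lambda^{j+1}$ we have $\wh{\Pi_i}\le MI$, and Proposition \ref{prop:pauli} gives $\wh{\Pi_i}\le(i+M-m)I$. Therefore
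\[
n-\mu_j(X)\le\sum_i(\lambda_i-\lambda_{i+1})\big(M-m+\min\{i,m\}\big)
=(M-m)\lambda_1+\sum_{i=1}^m\lambda_i .
\]
By \eqref{eq:D}, this says that $\mu_j(X)$ is at least the right-hand side of \eqref{eq:main}. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Put $\psi=Q\delta\phi$. We have $\delta c_u=I-c_u\delta$, $Q\phi=0$ and $Qc_uP=0$. Hence $Q\delta c_u\phi=-Qc_u\psi$. Since $c_u\phi\in C^{k-1}(X)$, the right-hand side of the inequality equals
\[
\sum_u\|Qc_u\psi\|^2=\sum_{\tau\notin X}|\psi(\tau)|^2\,\big|\{u\in\tau:\tau\setminus\{u\}\notin X\}\big|\ge(k+1-\beta_k)\|\psi\|^2 .
\]
For the last assertion, a set $\tau\notin X$ contains a missing face, and $\tau\setminus\{u\}\in X$ forces $u$ to be one of the at most $d+1$ vertices of that face.
\end{proof}

\section{Eigenvalues of compound operators}\label{sec:pauli}

In this section we prove Proposition \ref{prop:pauli}. For $d=1$ it is the Pauli principle. For $d\ge2$ an error term is unavoidable, since Yang \cite{Yang} showed that $\gamma_2(\phi)$ can have an eigenvalue of order $N$.

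The plan is to find a nearly optimal vector $\phi$ for which all compound operators of order $d-1$ have small variance. For such a vector we can average out one particle, as in Hartree--Fock theory, and use induction on $d$. We bound the error by anticommutators of odd operators, a device used by Christiansen \cite{Chr} and Visconti \cite{Vis}, and in a related form by Hastings and O'Donnell \cite{HO}. Claim \ref{cl:hs} is essentially due to Christiansen and Visconti, and we prove it in the form we need. Below, $C$ denotes constants that depend only on the degrees involved.

Call an operator \emph{odd} (\emph{even}) if it is a linear combination of products of an odd (even) number of elements of $\mathcal G=\{c_v,c_v^*:v\in V\}$. For $g$ in the span of $\mathcal G$, put $\partial_gT=gT+Tg$ if $T$ is odd, and $\partial_gT=gT-Tg$ if $T$ is even.

\begin{claim}\label{cl:poincare}
For every odd operator $T$ and every vector $\psi$,
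\[
\|T\psi\|^2\le\sum_{j\ge1}\frac1{j!}\sum_{g_1,\dots,g_j\in\mathcal G}\|(\partial_{g_1}\cdots\partial_{g_j}T)\psi\|^2 .
\]
\end{claim}
\begin{proof}
List the operators $c_v+c_v^*$ and $i(c_v^*-c_v)$ as $\xi_1,\dots,\xi_{2n}$. They are self-adjoint, square to $I$ and pairwise anticommute. Write $T=\sum_St_S\xi_S$, where $\xi_S$ is the ordered product over $S\subset\{1,\dots,2n\}$ and $|S|$ is odd. Put $T_\alpha=\sum_{S\supset\alpha}t_S\xi_S$. For $S,S'$ of odd size,
\[
\xi_S\xi_{S'}^*=-(-1)^{|S\cap S'|}\xi_{S'}^*\xi_S=-\sum_{\alpha\subset S\cap S'}(-2)^{|\alpha|}\xi_{S'}^*\xi_S .
\]
Thus $T^*T+TT^*=-\sum_{\alpha\ne\emptyset}(-2)^{|\alpha|}T_\alpha^*T_\alpha$, and so
\[
\|T\psi\|^2\le\sum_{\alpha\ne\emptyset}2^{|\alpha|}\|T_\alpha\psi\|^2 .
\]
Now $\partial_{\xi_a}\xi_S$ equals $2\xi_a\xi_S$ if $a\in S$, and $0$ otherwise. So $\partial_{\xi_{a_1}}\cdots\partial_{\xi_{a_j}}T$ vanishes if an index repeats, and otherwise equals $2^j\xi_{a_1}\cdots\xi_{a_j}T_{\{a_1,\dots,a_j\}}$. The operators $\xi_a/\sqrt2$ arise from $\mathcal G$ by a unitary change of basis, and $\partial_g$ is linear in $g$. Hence the inner sum in the claim equals $j!\,2^j\sum_{|\alpha|=j}\|T_\alpha\psi\|^2$.
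\end{proof}

If $K$ has degree $r$, then by \eqref{eq:der} each $\partial_{g_1}\cdots\partial_{g_j}\wh K$ has the form $\wh{K'}$ with $K'$ of degree $r-j$, and it vanishes for $j>r$. By \eqref{eq:euler},
\begin{equation}\label{eq:dersum}
\sum_{g_1,\dots,g_j\in\mathcal G}\|K'\|_2^2=r(r-1)\cdots(r-j+1)\|K\|_2^2 .
\end{equation}

\begin{claim}\label{cl:hs}
If $K$ has degree $r$ and $\psi\in\Lambda^N$ is a unit vector, then
\[
\|\wh K\psi\|^2\le C(N+1)^{\lfloor r/2\rfloor}\|K\|_2^2 .
\]
In particular, $\|\gamma_p(\psi)\|_2^2\le C(N+1)^p$.
\end{claim}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For odd $r$, apply Claim \ref{cl:poincare}, the induction hypothesis and \eqref{eq:dersum}.

Let $r>0$ be even and $K:\Lambda^q\to\Lambda^p$. If $p\ge1$, then \eqref{eq:euler}, \eqref{eq:row} and the induction hypothesis give
\[
p^2\|\wh K\psi\|^2\le(N+r)\sum_v\|\wh{c_vK}\psi\|^2\le C(N+1)^{r/2}\|K\|_2^2 .
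\]
The case $p=0$ follows by taking adjoints. Finally, for $\gamma=\gamma_p(\psi)$, \eqref{eq:form} gives $\|\gamma\|_2^2=\ip{\psi}{\wh\gamma\psi}\le C(N+1)^{p/2}\|\gamma\|_2$.
\end{proof}

\begin{claim}\label{cl:comm}
Let $A$ and $B$ be operators on $\Lambda^p$ and $\Lambda^q$. Then $[\wh A,\wh B]=\sum_{j=1}^{\min\{p,q\}}\wh{K_j}$, where $K_j$ acts on $\Lambda^{p+q-j}$ and $\|K_j\|_2\le C\|A\|_2\|B\|_2$.
\end{claim}
\begin{proof}
Identify $\Lambda^N$ isometrically with the antisymmetric tensors in $(\mathbb C^V)^{\otimes N}$, and extend $A$ and $B$ by zero on the orthogonal complements. Fixing $N-p$ indices of $\phi\in\Lambda^N$ to be the elements of $\theta$ yields $\pm\sqrt{p!/N!}\,c_\theta\phi$. So \eqref{eq:form} shows that $\wh A=\sum_{|S|=p}A_S$ on $\Lambda^N$, where $A_S$ is $A$ acting on the tensor factors in $S\subset\{1,\dots,N\}$.

Operators on disjoint sets of factors commute. Grouping the remaining terms of $[\wh A,\wh B]=\sum_{S,S'}[A_S,B_{S'}]$ by $S\cup S'$ gives the stated expansion, with
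\[
K_j=\sum_{S\cup S'=\{1,\dots,p+q-j\}}[A_S,B_{S'}].
\]
This operator commutes with permutations of the factors, so it acts on $\Lambda^{p+q-j}$. Each of $A_SB_{S'}$ and $B_{S'}A_S$ is a contraction of the tensors $A$ and $B$ over $j$ indices. By Cauchy--Schwarz, its Hilbert--Schmidt norm is at most $\|A\|_2\|B\|_2$.
\end{proof}

The next claim supplies the vector with small variances. Bounding a variance by a double commutator is a familiar idea in quantum statistical mechanics; compare \cite{DLS}. We write $\langle T\rangle=\ip{\phi}{T\phi}$.

\begin{claim}\label{cl:conc}
Let $2\le d\le N\le n$, and let $A\ge0$ be an operator on $\Lambda^d$ with $\|A\|_2^2\le N^d$. Let $\lambda$ be the largest eigenvalue of $\wh A$ on $\Lambda^N$. There is a unit vector $\phi\in\Lambda^N$ such that $\langle\wh A\rangle\ge\lambda-CN^{d-1/5}$ and, for every operator $B$ on $\Lambda^{d-1}$,
\[
\|(\wh B-\langle\wh B\rangle)\phi\|^2\le CN^{d-7/5}\|B\|_2^2 .
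\]
\end{claim}
\begin{proof}
Put $\kappa=N^{4/5}$, and let $\phi$ maximize
\[
f(\psi)=\ip{\psi}{\wh A\psi}+\kappa\|\gamma_{d-1}(\psi)\|_2^2
\]
over the unit sphere of $\Lambda^N$. By Claim \ref{cl:hs}, the second term lies between $0$ and $CN^{d-1/5}$. This proves the first assertion.

Let $\gamma=\gamma_{d-1}(\phi)$, $H=\wh A+2\kappa\wh\gamma$ and $E=\langle H\rangle$. Expanding the square and using \eqref{eq:form}, we find for every unit vector $\psi\in\Lambda^N$ that
\begin{equation}\label{eq:max}
0\ge f(\psi)-f(\phi)=\ip{\psi}{(H-E)\psi}+\kappa\|\gamma_{d-1}(\psi)-\gamma\|_2^2 .
\end{equation}
In particular $H\le E$ on $\Lambda^N$, and hence $H\phi=E\phi$.

By splitting $B$ into its Hermitian and skew-Hermitian parts and rescaling, we may assume that $B=B^*$ and $\|B\|_2=1$. Put $W=\wh B-\langle\wh B\rangle$. Then $\ip{\psi}{W\psi}=\tr(B(\gamma_{d-1}(\psi)-\gamma))$, so \eqref{eq:max} gives
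\[
\kappa\ip{\psi}{W\psi}^2\le\ip{\psi}{(E-H)\psi}.
\]
Take $\psi$ proportional to $\phi+tW\phi$ with $t$ real, divide by $t^2$, and let $t\to0$. We obtain
\[
4\kappa\|W\phi\|^4\le\ip{W\phi}{(E-H)W\phi}=\tfrac12\big\langle[\wh B,[\wh B,H]]\big\rangle .
\]
Apply Claim \ref{cl:comm} twice and then Claim \ref{cl:hs}. On $\Lambda^N$ this gives
\begin{align*}
\|[\wh B,[\wh B,\wh A]]\|&\le CN^{(3d-4)/2}\|A\|_2\le CN^{2d-2},\\
\|[\wh B,[\wh B,\wh\gamma]]\|&\le CN^{(3d-5)/2}\|\gamma\|_2\le CN^{2d-3}.
\end{align*}
Since $\kappa\le N$, it follows that $\|W\phi\|^4\le CN^{2d-2}/\kappa=CN^{2d-14/5}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pauli}]
We may assume $N\le n$, and we use induction on $d$. For $d=1$, write $A=\sum_j\lambda_jx_jx_j^*$ with unit vectors $x_j$. Each $\wh{x_jx_j^*}$ is at most $I$ by Lemma \ref{lem:pauli}, so $\wh A\le(\tr A)I$.

Let $d\ge2$. Since $\wh A\le\binom NdI$, we may assume $\tr A\le N^d$. Then $\|A\|_2^2\le N^d$. Take $\phi$ from Claim \ref{cl:conc}, let $\rho$ be its Gram matrix as in Lemma \ref{lem:pauli}, and define
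\[
B_{uv}=c_uAc_v^*,\qquad R_u=\wh{c_uA}-\sum_v\langle\wh{B_{uv}}\rangle c_v,\qquad A'=\frac1d\sum_{u,v}\rho_{uv}B_{uv}.
\]
Here $B_{uv}$ and $A'$ act on $\Lambda^{d-1}$, and $R_u$ is odd. By \eqref{eq:euler},
\begin{equation}\label{eq:split}
\langle\wh A\rangle=\frac1d\sum_u\ip{c_u\phi}{\wh{c_uA}\phi}=\langle\wh{A'}\rangle+\frac1d\sum_u\ip{c_u\phi}{R_u\phi}.
\end{equation}

We first bound $\sum_u\|R_u\phi\|^2$ by Claim \ref{cl:poincare}. There are three kinds of terms.
\begin{enumerate}
\item We have $\partial_{c_v^*}R_u=\wh{B_{uv}}-\langle\wh{B_{uv}}\rangle$ and $\sum_{u,v}\|B_{uv}\|_2^2=d^2\|A\|_2^2$. By Claim \ref{cl:conc}, these terms contribute at most $CN^{2d-7/5}$.

\item We have $(\partial_{c_v}R_u)\phi=\wh{c_vc_uA}\,\phi=\sum_{|\sigma|=d-2}c_\sigma^*\psi_{uv\sigma}$, where
\[
\psi_{uv\sigma}=\sum_{|\tau|=d}\ip{e_u\wedge e_v\wedge e_\sigma}{Ae_\tau}\,c_\tau\phi\in\Lambda^{N-d}.
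\]
Since $A^2\le I$,
\[
\sum_{u,v,\sigma}\|\psi_{uv\sigma}\|^2=d(d-1)\langle\wh{A^2}\rangle\le d(d-1)\binom Nd .
\]
By \eqref{eq:row}, these terms contribute at most $CN^{2d-2}$.

\item The derivatives of $R_u$ of order $j\ge2$ are those of $\wh{c_uA}$, and they have degree at most $2d-3$. By Claim \ref{cl:hs}, \eqref{eq:dersum} and \eqref{eq:euler}, they contribute at most $CN^{d-2}\|A\|_2^2\le CN^{2d-2}$.
\end{enumerate}
Thus $\sum_u\|R_u\phi\|^2\le CN^{2d-7/5}$. As $\sum_u\|c_u\phi\|^2=N$, the last term of \eqref{eq:split} has absolute value at most $CN^{d-1/5}$.

It remains to bound $\langle\wh{A'}\rangle$. Write $\rho=\sum_jr_jx_jx_j^*$ for an orthonormal basis $(x_j)$ of $\mathbb C^V$, and put $a_j=\sum_ux_j(u)c_u$. Then
\[
A'=\frac1d\sum_jr_j\,a_jAa_j^* .
\]
By Lemma \ref{lem:pauli} we have $\|a_j\|\le1$, $0\le r_j\le1$ and $\sum_jr_j=N$. Hence $0\le A'\le NI$. Also $\sum_ja_j^*a_j=dI$ on $\Lambda^d$, so $\tr A'\le\tr A$. The induction hypothesis, applied to $A'/N$, yields
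\[
\langle\wh{A'}\rangle\le\tr A+C_{d-1}'N^{d-1/5}.
\]
Together with \eqref{eq:split} and Claim \ref{cl:conc}, this gives $\lambda\le\tr A+CN^{d-1/5}$.
\end{proof}

\begin{remark}
Let $\phi\in\Lambda^N$ be a unit vector, and let $y_i$ be the eigenvalues of $\gamma_d(\phi)$. Taking $A$ to be a spectral projection, we get $\sum_i\max\{y_i-1,0\}=O(N^{d-1/5})$. Since $y\log y\le(y-1)(1+\log\binom Nd)$ for $1\le y\le\binom Nd$, the von Neumann entropy of $\gamma_d(\phi)/\binom Nd$ is at least $\log\binom Nd-O(N^{-1/5}\log N)$. The bound with no error term is a conjecture going back to Carlen, Lieb and Reuvers \cite{CLR}. The estimates of \cite{Chr,Vis} give an error $O(1)$.
\end{remark}

\section{Extremal examples}\label{sec:ex}

In this section all missing faces have exactly $d+1$ vertices. Then $D_{d-1}=\delta^*Q\delta$, so its non-zero eigenvalues are those of the Gram matrix of the vectors $\delta^*e_\tau$, with $\tau$ a missing face. This matrix has diagonal entries $d+1$. An off-diagonal entry is $\pm1$ if the two faces share $d$ vertices, and $0$ otherwise.

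Suppose that a $d$-set $S$ lies in no missing face. To \emph{attach a book} to $S$, we add a set $V_S$ of $t$ new vertices and the missing faces $S\cup\{v\}$ for $v\in V_S$. With suitable orientations, a book contributes a diagonal block $dI+J$ to the Gram matrix, where $J$ is the all-ones matrix. The largest eigenvalue of this block is $t+d$.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Start with a simplex $\sigma$ on $k+1$ vertices, and attach a book to each of its $d$-subsets. Then $n=k+1+Mt$ and $\mu_{d-1}(X)=n-t-d$. Also $\sigma$ is a maximal face.

For each $u\in\sigma$ choose a $d$-set $S_u\subset\sigma$ containing $u$, and a vertex $u'\in V_{S_u}$. Each $S$ is chosen at most $d\le t$ times, so we can make the vertices $u'$ distinct. Consider a set consisting of one vertex from each pair $\{u,u'\}$. Every element it shares with $S\cup V_S$ is $u$ or $u'$ for some $u\in S$. So it meets $S\cup V_S$ in at most $d$ vertices, and it is a face. These faces form the boundary of a cross-polytope. This is a $k$-cycle containing the maximal face $\sigma$, so $\coh{k}\ne0$.

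The left-hand sides of \eqref{eq:step} and \eqref{eq:main} are therefore zero. The right-hand side of \eqref{eq:main} is at least $n-M(t+d)=k+1-dM$. By \eqref{eq:lew2} in dimension $k-1$, the right-hand side of \eqref{eq:step} with $b=d$ is at least $(k+1-d)(k+1-dM)$.
\end{proof}

The next construction builds Yang's paired states \cite{Yang} into a simplicial complex.

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Let $Z$ be a set of size $z$. Call its $(d-2)$-subsets \emph{colors}, and let $q=\binom z{d-2}$ be their number. Let $r$ be a large integer such that $2r-1$ is a prime congruent to $1$ modulo $4$. By \cite{LPS}, there are arbitrarily large $2r$-regular graphs $G$ of girth at least $5$ whose second largest adjacency eigenvalue is at most $2\sqrt{2r-1}$. Take such a graph on $g$ vertices, and orient it so that all in-degrees and out-degrees equal $r$. By a \emph{path} we mean a directed path $x\to y\to w$ with two arcs.

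Color the entries of an $r\times r$ array so that the indicator matrix $J_Y$ of each color $Y$ has row and column sums $r/q+o(r)$ and satisfies $\|J_Y-J/q\|=o(r)$. A uniformly random coloring works with high probability. Indeed, the sums are controlled by Hoeffding's inequality, and $\mathbb E\tr((EE^T)^2)\le2r^3$ for $E=J_Y-J/q$. Use this array to color the $r^2$ paths through each middle vertex. All terms $o(r)$ below are uniform in $g$.

Define $X$ in two stages. First, for each path $x\to y\to w$ of color $Y$, declare $Y\cup\{x,y,w\}$ to be a missing face. Second, attach a book with $t=\lfloor3r/q\rfloor$ to every $d$-subset of $Z\cup V(G)$ that lies in none of these faces.

\medskip\noindent\emph{The spectrum of $D_{d-1}$.}
By the girth condition, two missing faces of the first stage share $d$ vertices exactly when their paths have the same color and a common arc. Orient these faces as $e_Y\wedge e_x\wedge e_y\wedge e_w$. Then the color $Y$ contributes a diagonal block $(d-1)I+B_Y^TB_Y$ to the Gram matrix, where $B_Y$ is the $0/1$ incidence matrix of arcs against paths of color $Y$.

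Let $B_+$ and $B_-$ be the vertex--arc incidence matrices of heads and of tails. Then $T=B_+^TB_-$ records the pairs of arcs that form a path. Up to reordering rows and columns, $T$ is block diagonal with blocks $J$, and its part of color $Y$ has blocks $J_Y$. Hence
\[
\big\|B_YB_Y^T-\tfrac1q(2rI+T+T^T)\big\|=o(r).
\]
We have $T+T^T\le\frac12(B_++B_-)^T(B_++B_-)$, and $(B_++B_-)(B_++B_-)^T$ is $2rI$ plus the adjacency matrix of $G$. So the two largest eigenvalues of $T+T^T$ are at most $2r$ and $r+o(r)$.

It follows that each color block has largest eigenvalue at most $4r/q+o(r)$, and that all other eigenvalues, including those of the books, are at most $3r/q+o(r)$. Writing $\lambda_i=\lambda_i(D_{d-1})$, we get
\begin{equation}\label{eq:upper}
(M-m)\lambda_1+\sum_{i=1}^m\lambda_i\le\frac rq\big(3M+(M-m)+q\big)+o(r).
\end{equation}

\medskip\noindent\emph{A test cochain.}
Call a family of arcs and paths \emph{scattered} if any two members are at distance at least $3$ in $G$. Define
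\[
\phi=e_Z\wedge\sum\ (e_{x_1}\wedge e_{y_1})\wedge\dots\wedge(e_{x_s}\wedge e_{y_s}),
\]
where the sum is over unordered scattered families of $s$ arcs $x_i\to y_i$. Distinct families give distinct faces of $X$. So $\phi\in C^k(X)$, and $\|\phi\|^2\sim(rg)^s/s!$ as $g\to\infty$ with $r$ fixed. We count two disjoint types of non-faces on which $\delta\phi$ is non-zero.
\begin{enumerate}
\item Let $\sigma$ be in the support of $\phi$. A $d$-subset of $\sigma$ lying in a missing face of the first stage must be the union of a color and one of the $s$ arcs. So at least $M-sq$ of the $d$-subsets $S$ of $\sigma$ carry a book. For $v\in V_S$, the set $\sigma\cup\{v\}$ is a non-face on which $|\delta\phi|=1$. This gives at least $(M-sq)t\|\phi\|^2$ non-faces.

\item Take a scattered family consisting of a path $x\to y\to w$ and $s-1$ arcs. Its vertices together with $Z$ form a non-face. Only the deletion of $x$ or of $w$ leaves a set in the support of $\phi$, and $e_w\wedge e_x\wedge e_y=e_x\wedge e_y\wedge e_w$. So $|\delta\phi|=2$ on this non-face. As $g\to\infty$, the number of such non-faces is asymptotic to $r^2g(rg)^{s-1}/(s-1)!\sim rs\|\phi\|^2$.
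\end{enumerate}
Thus, if $g$ is large in terms of $r$,
\[
n-\mu_k(X)\ge\frac{\|Q\delta\phi\|^2}{\|\phi\|^2}\ge(M-sq)t+4rs-1\ge\frac rq(3M+sq)-M-1 .
\]
If $M-m<(s-1)q$, then for large $r$ this exceeds the right-hand side of \eqref{eq:upper}. By \eqref{eq:D}, inequality \eqref{eq:main} fails.
\end{proof}

\section{Colorful sets in general position}\label{sec:gp}

Here we need only a weighted form of \eqref{eq:compare}. The gain over \cite{Lew20} comes from splitting $D_{d-1}$ along the hyperplanes of the matroid, that is, its flats of rank $d$.

\begin{proof}[Proof of Theorem \ref{thm:gp}]
Let $X=\tilde\mat[U]$, so that $h(X)\le d$. The $d$-skeleton of $X$ is the independence complex of the restriction of $\mat$ to $U$, which has rank $\min\{d+1,\varphi(U)\}$. The independence complex of a matroid of rank $r$ has no reduced cohomology below dimension $r-1$ \cite{Bjo}. This settles the case $\ell\le d+1$. For $\ell\ge d+2$ it gives $\coh{j}=0$ for $j\le d-1$.

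Suppose that $\coh{k}\ne0$ for some $d\le k\le\ell-2$. Give the elements of $U$ positive weights $w(v)$, and replace $\delta$ by $\delta_w=\sum_{v\in U}\sqrt{w(v)}\,c_v^*$, also in the definition of the operators $D_j$. The two differentials are conjugate by the diagonal map $e_\sigma\mapsto\prod_{v\in\sigma}\sqrt{w(v)}\,e_\sigma$, so the cohomology does not change. We now have
\[
\delta_w\delta_w^*+\delta_w^*\delta_w=w(U)I,\qquad \delta_wc_u=\sqrt{w(u)}\,I-c_u\delta_w .
\]
So the proofs of Proposition \ref{prop:local} and \eqref{eq:compare} remain valid, and $D_k$ has the eigenvalue $w(U)$. Hence $w(U)\le\binom{k+1}d\lambda_1(D_{d-1})$.

Every independent $d$-set spans a unique hyperplane. This decomposes each $\phi\in C^{d-1}(X)$ as an orthogonal sum $\sum_F\phi_F$ over the hyperplanes $F$. If a dependent $(d+1)$-set $\tau$ has $(\delta_w\phi)(\tau)\ne0$, then $\tau$ spans a hyperplane $F$, and all its independent $d$-subsets span $F$. By Lemma \ref{lem:pauli},
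\[
\|Q\delta_w\phi\|^2\le\sum_F\Big\|\sum_{v\in F\cap U}\sqrt{w(v)}\,c_v^*\phi_F\Big\|^2\le\max_Fw(F\cap U)\,\|\phi\|^2 .
\]
Therefore $w(U)\le\binom{\ell-1}d\max_Fw(F\cap U)$. Let $w$ tend to the indicator function of a largest subset of $U$ in general position. Such a set has at most $d$ points in each hyperplane. So $\varphi(U)\le d\binom{\ell-1}d$, a contradiction.

For sharpness, let $|\sigma|=\ell-1\ge d+1$, and take a set $V_S$ of $d$ new points for each $d$-subset $S$ of $\sigma$. (A similar configuration, with one new point for each $S$, is used in \cite[Example 5.2]{KK}.) Any two of the sets $S\cup V_S$ share at most $d-1$ points. So there is a paving matroid $\mat$ of rank $d+1$ whose dependent $(d+1)$-sets are exactly those contained in some $S\cup V_S$. The set $\bigcup_SV_S$ is in general position and has $d\binom{\ell-1}d$ points. On the other hand, $\sigma$ is a maximal face of $\tilde\mat$, and the cross-polytope boundary from the proof of Proposition \ref{prop:sharp} lies in $\tilde\mat$. Hence $\tilde H^{\ell-2}(\tilde\mat;\mathbb R)\ne0$.
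\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hall}]
The topological Hall theorem \cite{AH,Mes} states that a complex $X$ has a face meeting each $V_i$ in exactly one vertex, provided that $\eta(X[\bigcup_{i\in I}V_i])\ge|I|$ for all non-empty $I$. For $X=\tilde\mat$ this condition holds by Theorem \ref{thm:gp}.
\end{proof}

\end{document}
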